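\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.3cm}}
\newcommand{\ptl}{\partial}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ad}{\mbox{\rm ad}\,}
\newcommand{\Sym}{\mbox{\rm Sym}}

\begin{center}{\LARGE \bf Local Functionals and the Specht Problem}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\LARGE \bf for Transposed Poisson Algebras}\end{center}

\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}
\vspace{0.2cm}

{\small We solve the Specht problem in the negative, over every field of characteristic zero, for transposed Poisson algebras, Gel'fand-Dorfman algebras and Novikov-Poisson algebras. The quadratic local functionals of formal variational calculus give an infinite independent system of identities in one variable. Moreover, each of these classes contains a four-dimensional algebra without a finite basis of identities. For transposed Poisson algebras our example is minimal in three senses. Every proper subvariety of the variety that it generates is finitely based, every variety with metabelian Lie bracket is finitely based, and every algebra of dimension at most three has a finite basis of identities.}

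\section{Introduction}

The Specht problem for a class of algebras asks whether every variety in the class can be defined by finitely many identities. In characteristic zero, Kemer [K] answered it affirmatively for associative algebras, and Iltyakov [I] proved that every finite-dimensional Lie algebra has a finite basis of identities. For arbitrary Lie algebras of characteristic zero the problem is open. Counterexamples are known among Lie algebras of characteristic two [V], general finite-dimensional algebras [L] and right-symmetric algebras [IU]. We refer to [D] for a recent survey.

Several classes of algebras have come from the theory of Hamiltonian operators [GDo]. For the basic one, Novikov algebras, Dotsenko, Ismailov and Umirbaev [DIU] solved the Specht problem affirmatively in characteristic zero. They did the same for commutative associative algebras with a derivation. The next classes have two binary operations. These are Gel'fand-Dorfman algebras [GDo], Novikov-Poisson algebras [X1-2], and the transposed Poisson algebras of Bai, Bai, Guo and Wu [BBGW], which are surveyed in [BFK]. Mashurov [M] recently studied distributive subvariety lattices and Lie-solvability of transposed Poisson algebras. To our knowledge, the Specht problem has been open for all three classes, even for finite-dimensional algebras.

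In this paper, we shall show that the answer is negative in each case. For transposed Poisson algebras, it is negative already inside the variety generated by the polynomial ring with the operations $fg$ and $fg'-f'g$. This contrasts with [DIU], by which all subvarieties are finitely based when the same ring is given the operation $fg'$, or the operations $fg$ and $f'$.

Our examples rest on the independence of the functionals $\int (u^{(n)})^2dx$ in the formal calculus of Gel'fand and Dikii [GDi]. This is a form of the classical failure of the ascending chain condition for differential ideals (cf. [Ri]). The idea of separating identities by central extensions of a metabelian algebra goes back to Vaughan-Lee [V]. Our positive results use a theorem of Bryant and Vaughan-Lee [BV], a theorem of Razmyslov [Ra], and the standard reduction to Hilbert's basis theorem by representations of the general linear group (cf. [D], [Sn]).

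We now state the definitions and results. All algebras are over a field $\FF$ of characteristic zero, and $\NN=\{0,1,2,...\}$. A {\it transposed Poisson algebra} is a vector space with a commutative associative product ``$\cdot$'', which need not have an identity element, and a Lie bracket such that
$$2z\cdot [x,y]=[z\cdot x,y]+[x,z\cdot y].\eqno(1.1)$$
By [Sa], these are exactly the Gel'fand-Dorfman algebras whose Novikov product is commutative, and they are also $F$-manifold algebras. So a counterexample among transposed Poisson algebras is a counterexample in these two larger classes.

A {\it Novikov-Poisson algebra} has a commutative associative product ``$\cdot$'' and a second product ``$\circ$'' subject to
$$(x\circ y)\circ z=(x\circ z)\circ y,\qquad (x\circ y)\circ z-x\circ (y\circ z)=(y\circ x)\circ z-y\circ (x\circ z),\eqno(1.2)$$
$$(x\cdot y)\circ z=x\cdot (y\circ z),\qquad (x\circ y)\cdot z-x\circ (y\cdot z)=(y\circ x)\cdot z-y\circ (x\cdot z).\eqno(1.3)$$
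In such an algebra we write $[x,y]=x\circ y-y\circ x$.

A variety is {\it finitely based} if it is defined by finitely many identities. It is a {\it limit variety} if it is not finitely based but all its proper subvarieties are. In characteristic zero, each identity is equivalent to finitely many multilinear ones. With $(\ad y)(x)=[y,x]$, we set
$$f_n(y)=y\cdot (\ad y)^{2n}(y\cdot y)\qquad\mbox{for}\;\;n\in\NN.\eqno(1.4)$$
Let ${\cal B}$ be the algebra with a basis $\{e,p,q,r\}$ whose nonzero products, up to commutativity and skew-symmetry, are
$$e\cdot e=p,\quad e\cdot q=r,\qquad [e,p]=p,\quad [e,q]=-q,\quad [p,q]=-2r.\eqno(1.5)$$

In Section 2, we prove that the identities $f_n=0$ are independent, so that each of the above classes contains at least a continuum of varieties (Theorem 2.3). In Section 3, we prove that ${\cal B}$ is a transposed Poisson algebra without a finite basis of identities, and we obtain a Novikov-Poisson algebra with the same property on the same space (Theorem 3.2). In Section 4, we show that ${\cal B}$ generates a limit variety (Theorem 4.4). Section 5 shows that neither the dimension four nor the derived length three of its Lie algebra can be lowered (Theorem 5.1 and Corollary 5.2).

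\section{Quadratic Local Functionals}

This section constructs algebras that separate the identities (1.4).

Let $A$ be a commutative associative algebra with $1$, whose product is written by juxtaposition. Given a derivation $\ptl$ of $A$ and an element $u\in A$, we define
$$x\cdot y=uxy,\qquad x\circ y=x\ptl(y),\qquad [x,y]=x\ptl(y)-y\ptl(x).\eqno(2.1)$$
These operations are well known (cf. [GDo], [X2], [BBGW]), and the axioms are quickly checked. We have $(x\circ y)\circ z=x\ptl(y)\ptl(z)$, and
$$(x\circ y)\circ z-x\circ(y\circ z)=-xy\ptl^2(z),\qquad (x\circ y)\cdot z-x\circ (y\cdot z)=-xy\ptl(uz).\eqno(2.2)$$
Both sides of the first equation in (1.3) equal $uxy\ptl(z)$. Moreover, $[wx,y]+[x,wy]=2w[x,y]$ for all $w\in A$, and $w=uz$ gives (1.1). Thus $(A,\cdot,\circ)$ is a Novikov-Poisson algebra and $(A,\cdot,[\cdot,\cdot])$ is a transposed Poisson algebra.

We call $(A,\ptl,u)$ {\it short} if $A$ is a graded algebra with
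$$A=\FF\oplus A_1\oplus A_2,\qquad u\in A_1,\qquad \ptl(A_1)\subset A_1,\qquad \ptl(A_2)=0.\eqno(2.3)$$
In a short algebra one can integrate by parts:
$$\ptl^i(\phi)\ptl^j(\psi)=(-1)^i\phi\,\ptl^{i+j}(\psi)\qquad\mbox{for}\;\;\phi,\psi\in A_1;\;i,j\in\NN.\eqno(2.4)$$
\psp

{\bf Lemma 2.1}. {\it In a short algebra,}
$$f_n(\alpha+\phi)=\alpha^{2n+3}u\,\ptl^{2n}(u)\qquad\mbox{\it for}\;\;\alpha\in\FF,\;\phi\in A_1+A_2.\eqno(2.5)$$

{\it Proof}. Let $y=\alpha+\phi$. Modulo $A_2$, we have $y\cdot y\equiv\alpha^2u$ and $[y,v]\equiv \alpha\ptl(v)$ for $v\in A_1+A_2$. Hence $(\ad y)^{2n}(y\cdot y)\equiv\alpha^{2n+2}\ptl^{2n}(u)$. Multiplying by $uy$ gives (2.5).$\qquad\Box$
\psp

Let $R=\FF[u_0,u_1,u_2,...]$ with $\ptl(u_i)=u_{i+1}$ and $u=u_0$. Denote by $R_m$ its homogeneous component of degree $m$. The space of quadratic local functionals is $R_2/\ptl(R_2)$.
\psp

{\bf Lemma 2.2}. {\it The classes $c_n$ of $uu_{2n}$ for $n\in\NN$ form a basis of $R_2/\ptl(R_2)$, and the classes of $uu_{2n+1}$ are zero.}
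\psp

{\it Proof}. Modulo $\ptl(R_2)$, the monomial $u_iu_j$ is congruent both to $(-1)^iuu_{i+j}$ and to $(-1)^juu_{i+j}$. So its class is zero when $i+j$ is odd, and the $c_n$ span. The variational derivative
$$\delta:R_2\rightarrow R_1,\qquad \delta(u_iu_j)=((-1)^i+(-1)^j)u_{i+j},\eqno(2.6)$$
vanishes on $\ptl(R_2)$ and sends $uu_{2n}$ to $2u_{2n}$. Hence the $c_n$ are independent.$\qquad\Box$
\psp

For any subset $S\subset\NN$, the subspace
$$J_S=\ptl(R_2)+\sum_{n\in S}\FF uu_{2n}+\sum_{m\geq 3}R_m\eqno(2.7)$$
is a $\ptl$-stable ideal of $R$. The quotient ${\cal G}_S=R/J_S$ is short and has the basis $\{1,u_i,c_n\mid i\in\NN,\;n\notin S\}$. We always give it the operations (2.1), and we write ${\cal G}={\cal G}_{\emptyset}$. Let ${\cal W}$ be the variety of transposed Poisson algebras generated by $\FF[t]$ with the operations $fg$ and $fg'-f'g$.
\psp

{\bf Theorem 2.3}. {\it The algebra ${\cal G}_S$ satisfies $f_n=0$ if and only if $n\in S$, and $({\cal G}_S,\cdot,[\cdot,\cdot])$ belongs to ${\cal W}$. Consequently, the systems $\{f_n=0\mid n\in S\}$ define pairwise distinct subvarieties of ${\cal W}$, and those with $S$ infinite are not finitely based. The same holds if ${\cal W}$ is replaced by the variety of all transposed Poisson, Gel'fand-Dorfman, $F$-manifold or Novikov-Poisson algebras.}
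\psp

{\it Proof}. The first assertion follows from Lemmas 2.1 and 2.2.

Finitely many derivatives of a polynomial at $t=0$ can be prescribed arbitrarily. So an identity of $\FF[t]$ expands to the zero differential polynomial. Thus every commutative associative algebra with a derivation $D$ belongs to ${\cal W}$ under the operations $xy$ and $xD(y)-yD(x)$. We apply this to $R[u^{-1}]$ with $D=u^{-1}\ptl$. Since
$$(ux)(uy)=u(x\cdot y),\qquad uxD(uy)-uyD(ux)=u[x,y],\eqno(2.8)$$
the map $x\mapsto ux$ embeds $(R,\cdot,[\cdot,\cdot])$ in an algebra of ${\cal W}$. Hence its quotient ${\cal G}_S$ is in ${\cal W}$.

The algebras ${\cal G}_S$ distinguish the subvarieties in question. Suppose that the subvariety given by an infinite $S$ has a finite basis. This basis follows from the identities of the ambient variety and the $f_n$ with $n$ in a finite subset $S_0\subset S$. Then ${\cal G}_{S_0}$ lies in the subvariety, although it violates $f_n=0$ for $n\in S\setminus S_0$. This contradiction applies to each of the listed ambient varieties, because each contains all the ${\cal G}_S$.$\qquad\Box$
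\psp

{\bf Example}. For Novikov-Poisson algebras, the failure persists when the commutative product has an identity element. By [X1-2], the algebra $A$ is also a Novikov-Poisson algebra under its ordinary product and $x\bullet y=x\ptl(y)+uxy$. Set
$$w(y)=2(y\bullet y)y-y\bullet (yy)=uy^3,\qquad L_y(x)=y\bullet x.\eqno(2.9)$$
For short $A$ and $y=\alpha+\phi$, the proof of Lemma 2.1 gives
$$w(y)L_y^{2n}(w(y))=\alpha^{2n+6}u\,\ptl^{2n}(u).\eqno(2.10)$$
So the left-hand sides of (2.10) also form an independent system of identities.

\section{Four-Dimensional Algebras without a Finite Basis}

In this section, we determine the multilinear identities of ${\cal B}$ and compare them with those of the algebras ${\cal G}_S$.

Take
$$A=\FF[p,q]/(p^2,q^2),\qquad \ptl(p)=p,\qquad \ptl(q)=-q,\qquad u=p.\eqno(3.1)$$
This algebra is short. With $e=1$ and $r=pq$, the operations (2.1) give the table (1.5). Hence ${\cal B}$ is a transposed Poisson algebra. It is also a Novikov-Poisson algebra, with the nonzero products
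$$e\circ p=p,\qquad e\circ q=-q,\qquad p\circ q=-r,\qquad q\circ p=r.\eqno(3.2)$$
Since $p^2=0$, Lemma 2.1 shows that ${\cal B}$ satisfies $f_n=0$ for every $n$.

Let $g(x_1,...,x_d)$ be a multilinear polynomial in ``$\cdot$'' and ``$\circ$'' with $d\geq 2$. Polynomials in ``$\cdot$'' and the bracket are a special case. Expanding by (2.1), we obtain
$$g=g_0+g_1+\cdots+g_{d-1},\eqno(3.3)$$
where $g_m$ comes from the monomials with $m$ dots. The differential polynomial $g_m$ is linear in each $x_i$, has degree $m$ in $u$ and its derivatives, and has exactly $d-1-m$ differentiations in each term.

Let $A$ be any short algebra. By multilinearity, it is enough to evaluate $g$ on elements of $\{1\}\cup A_1\cup A_2$. In the following formulas, $\phi,\psi\in A_1$, and every argument that is not displayed equals $1$. By (2.3) and (2.4),
$$g(1,...,1)=a\,\ptl^{d-2}(u)+b\,u\,\ptl^{d-3}(u),\eqno(3.4)$$
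$$g|_{x_i=\phi}=a_i\,\ptl^{d-1}(\phi)+b_i\,u\,\ptl^{d-2}(\phi),\eqno(3.5)$$
$$g|_{x_i=\phi,\;x_j=\psi}=b_{i,j}\,\phi\,\ptl^{d-1}(\psi)\qquad\mbox{for}\;\;i<j.\eqno(3.6)$$
The scalars $a,b,a_i,b_i,b_{i,j}$ are read off from (3.3) by the rule (2.4), so they do not depend on $A$. The terms of (3.4) come from $g_1$ and $g_2$, and the second is absent if $d=2$. Note that $g_0(1,...,1)=0$, because each term of $g_0$ contains a differentiation. The terms of (3.5) come from $g_0$ and $g_1$, and (3.6) comes from $g_0$.

All the other values are zero. Indeed, if $x_i=c\in A_2$ and the remaining arguments are $1$, the value is $a_i\ptl^{d-1}(c)=0$. In every remaining case, the degrees of the arguments add up to at least three.

In ${\cal B}$, the value (3.4) is $ap$. The value (3.5) at $\phi=q$ is $(-1)^{d-1}(a_iq-b_ir)$, and the value (3.6) at $(\phi,\psi)=(p,q)$ is $(-1)^{d-1}b_{i,j}r$. We have proved:
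\psp

{\bf Lemma 3.1}. {\it The polynomial $g$ is an identity of ${\cal B}$ if and only if}
$$a=a_i=b_i=b_{i,j}=0\qquad\mbox{\it for all}\;\;i,j.\eqno(3.7)$$
\psp

Thus ${\cal B}$ detects every coefficient except $b$.
\psp

{\bf Theorem 3.2}. {\it Neither the transposed Poisson algebra $({\cal B},\cdot,[\cdot,\cdot])$ nor the Novikov-Poisson algebra $({\cal B},\cdot,\circ)$ has a finite basis of identities. More precisely, every multilinear basis of the identities of either algebra contains an element of degree $2n+3$ for each $n\in\NN$.}
\psp

{\it Proof}. Fix $n$ and let $S=\NN\setminus\{n\}$. Let $g$ be a nonzero multilinear identity of ${\cal B}$ of degree $d\neq 2n+3$. Then $d\geq 2$. By Lemma 3.1 and (3.4-6), all the values of $g$ in ${\cal G}_S$ are multiples of $uu_{d-3}$, or are zero if $d=2$. By Lemma 2.2, $uu_{d-3}=0$ in ${\cal G}_S$, because $d-3\neq 2n$.

So ${\cal G}_S$ satisfies all the multilinear identities of ${\cal B}$ whose degrees differ from $2n+3$. It does not satisfy the identity $f_n=0$ of ${\cal B}$. Hence those identities do not form a basis.$\qquad\Box$

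\section{A Limit Variety}

From now on we consider only transposed Poisson algebras. We shall place ${\cal B}$ in a finitely based variety ${\cal U}$ and find all the subvarieties of ${\cal U}$ that are not finitely based.

For a transposed Poisson algebra $P$, set
$$I=P\cdot P+[P,P],\qquad N=P\cdot I+[I,I].\eqno(4.1)$$
Let ${\cal U}$ be the variety defined by
$$P\cdot N=[P,N]=0.\eqno(4.2)$$
This is a finite set of multilinear identities. In a short algebra, $I\subset A_1+A_2$ and $N\subset A_2$. So all short algebras belong to ${\cal U}$.

Let $P\in{\cal U}$, $x,y\in P$ and $v,w\in I$. The Jacobi identity, (1.1) and (4.2) give
$$[[x,v],w]=-[v,[x,w]],\qquad [x\cdot y,v]=2x\cdot[y,v].\eqno(4.3)$$
Moreover, $(x\cdot y)\cdot v=x\cdot(y\cdot v)=0$ and $2v\cdot[x,y]=[v\cdot x,y]+[x,v\cdot y]=0$. Hence
$$I\cdot I=0.\eqno(4.4)$$
\psp

{\bf Lemma 4.1}. {\it The algebra ${\cal G}$ is the free algebra of ${\cal U}$ on the single generator $1$. If a multilinear polynomial $g$ is not an identity of ${\cal B}$, then $g=0$ implies $f_n=0$ within ${\cal U}$ for all sufficiently large $n$.}
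\psp

{\it Proof}. In the free algebra of ${\cal U}$ on a generator $y$, set $v_k=(\ad y)^k(y\cdot y)$. By (4.3),
$$[v_i,v_j]=(-1)^i[v_0,v_{i+j}]=2(-1)^iy\cdot v_{i+j+1}.\eqno(4.5)$$
Taking $i=j$ gives $y\cdot v_{2i+1}=0$. By (4.2), (4.4) and (4.5), the span of $y$, the $v_k$ and the $f_n(y)=y\cdot v_{2n}$ is a subalgebra, so it is the whole algebra. The homomorphism to ${\cal G}$ with $y\mapsto 1$ sends these elements to the basis elements $1,u_k,c_n$. Thus it is an isomorphism.

It remains to show that the ideal $Q$ of $({\cal G},\cdot,[\cdot,\cdot])$ generated by the values of $g$ contains $uu_l$ for all large $l$. This is clear in degree one, so let $d\geq 2$. By Lemma 3.1, one of the scalars in (3.7) is nonzero.

If $a\neq 0$ or some $a_i\neq 0$, then (3.4) or (3.5) shows that $Q$ contains an element $u_m+c$, with $c$ in the span of the $c_n$. Applying $\ad 1$ repeatedly gives $u_l\in Q$ for $l>m$, and then $uu_l=1\cdot u_l\in Q$. If all $a_i=0$ and some $b_i\neq 0$, we take $\phi=u_k$ in (3.5) and obtain $uu_{k+d-2}\in Q$ for all $k$. If some $b_{i,j}\neq 0$, we take $(\phi,\psi)=(u,u_k)$ in (3.6) and obtain $uu_{k+d-1}\in Q$ for all $k$.$\qquad\Box$
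\psp

Let $V$ be a vector space with a basis $\{x_1,x_2,...\}$, let $V_m$ be the span of $x_1,...,x_m$, and let $GL=\bigcup_mGL(V_m)$. The next lemma is standard (cf. [Sn]). We include its proof.
\psp

{\bf Lemma 4.2}. {\it Let ${\cal S}=\Sym(V)^{\otimes k}$ with $k\in\NN$. Let $M$ be a $GL$-equivariant quotient of a finite direct sum of ${\cal S}$-modules of the form ${\cal S}\otimes V^{\otimes s}$. Then the $GL$-stable submodules of $M$ satisfy the ascending chain condition.}
\psp

{\it Proof}. We may assume $M={\cal S}\otimes V^{\otimes s}$. By Pieri's rule, $M$ is a direct sum of irreducible polynomial representations whose diagrams have at most $m=k+s$ rows. So a $GL$-stable subspace is generated under $GL$ by highest weight vectors that involve only $V_m$. It is therefore determined by its intersection with $\Sym(V_m)^{\otimes k}\otimes V_m^{\otimes s}$. Hilbert's basis theorem applies to these intersections.$\qquad\Box$
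\psp

Let $F$ be the free algebra of ${\cal U}$ on $\{x_1,x_2,...\}$, and let $I,N$ be its ideals (4.1). The subvarieties of ${\cal U}$ correspond to the $T$-{\it ideals} of $F$, that is, the ideals stable under all endomorphisms. A $T$-ideal is $GL$-stable and graded by degree. It is also stable under derivations, since it is spanned by values of multilinear identities.
\psp

{\bf Lemma 4.3}. {\it An ascending chain $\Gamma_1\subset\Gamma_2\subset\cdots$ of $T$-ideals of $F$ stabilizes if the sets $\{n\in\NN\mid f_n(x_1)\in\Gamma_i\}$ stabilize.}
\psp

{\it Proof}. Let $D$ and $K$ be the spans of the elements
$$\ad y_1\cdots\ad y_k([y,z])\qquad\mbox{and}\qquad \ad y_1\cdots\ad y_k(y\cdot z),\eqno(4.6)$$
respectively, where $k\in\NN$ and all the letters are in $V$. The subspace $V+D+K+N$ is a subalgebra, so it equals $F$. By (4.3) and (4.4),
$$N=[D,D]+V\cdot[V,V]+[D,K]+V\cdot V\cdot V+[K,K].\eqno(4.7)$$

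The defining identities of ${\cal U}$ are homogeneous in the number of dots, so $F$ is graded by this number. Let $H$ be the span of the monomials with at least one dot, and $Z$ the span of those with at least two. Both are $T$-ideals, and
$$H=K+(H\cap N),\quad H\cap N=V\cdot[V,V]+[D,K]+Z,\quad Z=V\cdot V\cdot V+[K,K].\eqno(4.8)$$
It is enough to prove that the chain induced in each factor of $F\supset H\supset H\cap N\supset Z\supset 0$ stabilizes.

{\it The factor $F/H$}. Its dot product is zero, and its derived Lie algebra is nilpotent of class at most two. Bryant and Vaughan-Lee [BV] proved that every variety of Lie algebras with this property is finitely based in characteristic different from two. So the $T$-ideals $\Gamma_i+H$ stabilize.

{\it The factor $H/(H\cap N)$}. The operators $\ad y$ with $y\in V$ commute on $I/N$. So this factor is a $\Sym(V)$-module, generated by the image of $V\cdot V$. The induced chain consists of $GL$-stable submodules, and Lemma 4.2 applies.

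{\it The factor $(H\cap N)/Z$}. We identify it with $V\cdot[V,V]\oplus[D,K]$, where the summands lie in degree three and in degrees at least four. The first summand is covered by Lemma 4.2 with $k=0$.

For $z\in V$, let $\tau_z$ be the derivation of $F$ with $\tau_z(y)=[z,y]$ for $y\in V$. It exists because the identities of ${\cal U}$ are multilinear. It agrees with $\ad z$ on the Lie subalgebra generated by $V$, and in particular on $D$. On the other hand, the Leibniz rule applied to (4.6) gives $\tau_z(K)\subset N$. Therefore
$$\tau_z([v,w])=[[z,v],w]\qquad\mbox{for}\;\;v\in D,\;w\in K.\eqno(4.9)$$
Since the $\ad z$ commute modulo $N$, the $\tau_z$ commute on $[D,K]$ and make it a $GL$-equivariant $\Sym(V)$-module. By (4.3) and (4.9), this module is generated by $[[V,V],V\cdot V]$. The induced chain is stable under all $\tau_z$, so Lemma 4.2 applies again.

{\it The factor $Z$}. By (4.3), $[K,K]$ is spanned by the elements
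$$[y_1\cdot y_2,\ad y_3\cdots\ad y_{d-2}(y_{d-1}\cdot y_d)]=2y_1\cdot\ad y_2\cdots\ad y_{d-2}(y_{d-1}\cdot y_d)\eqno(4.10)$$
with $d\geq 4$ and $y_i\in V$. The left-hand side is symmetric in $y_1,y_2$. By (1.1), we have $[x,y\cdot z]\equiv[y,x\cdot z]$ modulo $N$. The operators $\ad y_i$ commute on $I/N$, so the right-hand side is symmetric in $y_2,...,y_d$. Hence (4.10) is symmetric in all its arguments. So is $y_1\cdot y_2\cdot y_3$.

It follows that the component $Z_d$ of degree $d$ is a quotient of the irreducible $GL$-module $\Sym^d(V)$, spanned by the elements $y\cdot(\ad y)^{d-3}(y\cdot y)$ with $y\in V$. By (4.5), it is zero for even $d$. For $d=2n+3$, the intersection $\Gamma_i\cap Z_d$ is $Z_d$ if $f_n(x_1)\in\Gamma_i$, and is zero otherwise. By the hypothesis, the chain $\Gamma_i\cap Z$ stabilizes.$\qquad\Box$
\psp

{\bf Theorem 4.4}. {\it A subvariety ${\cal V}$ of ${\cal U}$ has no finite basis if and only if it contains ${\cal B}$ and satisfies $f_n=0$ for infinitely many $n$. In particular, ${\cal B}$ generates a limit variety, and this is the only limit variety contained in ${\cal U}$.}
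\psp

{\it Proof}. Suppose that both conditions hold and that ${\cal V}$ has a finite basis, which we may take multilinear. Choose $n$ such that $f_n=0$ holds in ${\cal V}$ and $2n+3$ exceeds all the degrees in the basis. The basis consists of identities of ${\cal B}$. By the proof of Theorem 3.2, it holds in ${\cal G}_{\NN\setminus\{n\}}$. But $f_n=0$ fails in this algebra, a contradiction.

Conversely, write the $T$-ideal of ${\cal V}$ in $F$ as the union of an ascending chain of finitely generated $T$-ideals $\Gamma_i$. If ${\cal V}$ satisfies only finitely many of the identities $f_n=0$, then the sets in Lemma 4.3 stabilize. If ${\cal B}\notin{\cal V}$, then some $\Gamma_i$ contains a multilinear polynomial that is not an identity of ${\cal B}$. By Lemma 4.1, this $\Gamma_i$ contains all but finitely many $f_n(x_1)$, and again the sets stabilize. In both cases the chain stabilizes by Lemma 4.3. Since ${\cal U}$ is finitely based, so is ${\cal V}$.

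Finally, a proper subvariety of the variety generated by ${\cal B}$ does not contain ${\cal B}$, so it is finitely based. Every subvariety of ${\cal U}$ without a finite basis contains ${\cal B}$, which gives the uniqueness.$\qquad\Box$

\section{Metabelian Brackets and the Minimal Dimension}

The Lie algebra of ${\cal B}$ is a central extension of a metabelian one. We now show that the center cannot be dispensed with.

Let $F$ now be the free algebra on $\{x_1,x_2,...\}$ in the variety of transposed Poisson algebras satisfying
$$[[x,y],[z,w]]=0.\eqno(5.1)$$
By (1.1), $M=[F,F]$ is an ideal for both operations. For $x\in F$, let $\rho_x=\ad x$ and let $\mu_x$ be the operator $y\mapsto x\cdot y$. Reading (1.1) as an operator identity in $y$ and then in $z$, we get
$$\rho_{z\cdot x}=2\mu_z\rho_x-\rho_x\mu_z,\qquad 2\mu_{[x,y]}=\rho_x\mu_y-\rho_y\mu_x.\eqno(5.2)$$
Also $\mu_{x\cdot y}=\mu_x\mu_y$ and $\rho_{[x,y]}=[\rho_x,\rho_y]$. So the unital associative algebra ${\cal M}$ generated by all the operators $\rho_x,\mu_x$ is already generated by those with $x\in V$.

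Set
$$\sigma_{x,z}=[\rho_x,\mu_z]=\mu_z\rho_x-\rho_{z\cdot x}.\eqno(5.3)$$
By (5.2),
$$\rho_{w\cdot(z\cdot x)}-\rho_{(w\cdot z)\cdot x}=2(\mu_w\mu_z\rho_x-\mu_w\rho_x\mu_z-\mu_z\rho_x\mu_w+\rho_x\mu_z\mu_w).\eqno(5.4)$$
The left-hand side vanishes, which means
$$\mu_w\sigma_{x,z}=\sigma_{x,z}\mu_w.\eqno(5.5)$$

We claim that
$$M={\cal M}E,\qquad\mbox{where}\;\;E=[V,V]+[V,V\cdot V].\eqno(5.6)$$
In the quotient $F/{\cal M}E$, let $C$ be the span of all the dot monomials in the generators. For $x\in V$, the operator $\rho_x$ kills the monomials of lengths one and two. By (5.4),
$$\rho_x(z\cdot w\cdot c)=z\cdot\rho_x(w\cdot c)+w\cdot\rho_x(z\cdot c)-z\cdot w\cdot\rho_x(c),\eqno(5.7)$$
so $\rho_x(C)=0$ by induction on the length. A second induction, using the first equation in (5.2), gives $[C,C]=0$. Thus $C$ is a subalgebra containing the generators, and the bracket of $F/{\cal M}E$ is zero. This proves (5.6).

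Now we restrict all the operators to $M$. There the $\rho_x$ with $x\in F$ commute by (5.1). So (5.3) gives
$$[\rho_y,[\rho_x,\mu_z]]=[\rho_y,\sigma_{x,z}]=\sigma_{y,z}\rho_x.\eqno(5.8)$$
The first expression is symmetric in $x$ and $y$. Hence $\sigma_{y,z}\rho_x=\sigma_{x,z}\rho_y$, and (5.8) becomes
$$\rho_y\sigma_{x,z}=2\sigma_{x,z}\rho_y.\eqno(5.9)$$
Taking the commutator of (5.9) with $\mu_w$ and using (5.5), we obtain $\sigma_{y,w}\sigma_{x,z}=2\sigma_{x,z}\sigma_{y,w}$. Applying this twice gives $\sigma_{y,w}\sigma_{x,z}=4\sigma_{y,w}\sigma_{x,z}$. Therefore
$$\sigma_{y,w}\sigma_{x,z}=0\qquad\mbox{on}\;\;M.\eqno(5.10)$$

Let $M_1=\sum_{x,z\in V}\sigma_{x,z}(M)$. By (5.5), (5.6) and (5.9),
$$M_1={\cal M}\Big(\sum_{x,z\in V}\sigma_{x,z}(E)\Big),\eqno(5.11)$$
which is a $GL$-stable ideal. The operators $\rho_x,\mu_z$ with $x,z\in V$ commute with one another on each of $F/M$, $M/M_1$ and $M_1$, where the last case uses (5.10). So these three spaces are $GL$-equivariant modules over $\Sym(V)\otimes\Sym(V)$. They are generated by the images of $V$, $E$ and $\sum\sigma_{x,z}(E)$, respectively. By Lemma 4.2, the $GL$-stable ideals of $F$ satisfy the ascending chain condition, and in particular so do the $T$-ideals. This proves:
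\psp

{\bf Theorem 5.1}. {\it Every variety of transposed Poisson algebras satisfying $[[x,y],[z,w]]=0$ is finitely based.}
\psp

{\bf Corollary 5.2}. {\it The least dimension of a transposed Poisson algebra without a finite basis of identities is four.}
\psp

{\it Proof}. In view of Theorem 3.2, let $P$ be a transposed Poisson algebra with $\dim P\leq 3$. Its Lie algebra is either solvable or three-dimensional simple. In the first case, $[P,P]$ is a nilpotent Lie algebra of dimension at most two. So it is abelian, and Theorem 5.1 applies.

In the second case the dot product is zero. This is known (cf. [FKL]), and here is a direct argument. Let $\kappa$ be the Killing form, and let $\mu_z^{\ast}$ be the adjoint of $\mu_z$ with respect to $\kappa$. Since $\kappa([x,y],w)$ is a volume form on $P$,
$$[\mu_zx,y]+[x,\mu_zy]=(\mbox{tr}\,\mu_z-\mu_z^{\ast})[x,y].\eqno(5.12)$$
By (1.1), $2\mu_z+\mu_z^{\ast}=\mbox{tr}\,\mu_z$. Comparing this equation with its adjoint shows that $\mu_z$ is a scalar $\lambda(z)$. Then $\lambda(z)x=\lambda(x)z$ for all $x,z\in P$, which forces $\lambda=0$.

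So the identities of $P$ follow from $x\cdot y=0$ and its Lie identities. The latter are those of $sl_2(\FF)$, because multilinear identities are unaffected by extending the field. Razmyslov [Ra] proved that the identities of $sl_2$ in characteristic zero have a finite basis.$\qquad\Box$
\psp

{\bf Remark 5.3}. (a) Our examples do not bear on the Specht problem for Lie algebras. The Lie algebras of ${\cal B}$ and ${\cal G}_S$ are finitely based by [BV], and their Novikov algebras are finitely based by [DIU]. The infinite bases arise only when the commutative product is added.

(b) For Novikov-Poisson algebras and for general Gel'fand-Dorfman algebras, Theorem 3.2 shows that the least dimension of an algebra without a finite basis is at most four. We have not determined whether it equals four.

\vspace{0.8cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[BBGW]}] C. Bai, R. Bai, L. Guo and Y. Wu, Transposed Poisson algebras, Novikov-Poisson algebras and 3-Lie algebras, {\it J. Algebra} {\bf 632} (2023), 535-566.

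\item[{[BFK]}] P. D. Beites, B. L. M. Ferreira and I. Kaygorodov, Transposed Poisson structures, arXiv:2207.00281.

\item[{[BV]}] R. M. Bryant and M. R. Vaughan-Lee, Soluble varieties of Lie algebras, {\it Quart. J. Math. Oxford} (2) {\bf 23} (1972), 107-112.

\item[{[DIU]}] V. Dotsenko, N. Ismailov and U. Umirbaev, Polynomial identities in Novikov algebras, {\it Math. Z.} {\bf 303} (2023); arXiv:2209.13662.

\item[{[D]}] V. Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\item[{[FKL]}] B. L. M. Ferreira, I. Kaygorodov and V. Lopatkin, $\frac{1}{2}$-derivations of Lie algebras and transposed Poisson algebras, {\it Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.} {\bf 115} (2021).

\item[{[GDi]}] I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, {\it Russian Math. Surveys} {\bf 30:5} (1975), 77-113.

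\item[{[GDo]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, {\it Funct. Anal. Appl.} {\bf 13} (1979), 248-262.

\item[{[I]}] A. V. Iltyakov, On finite basis of identities of Lie algebra representations, {\it Nova J. Algebra Geom.} {\bf 1} (1992), 207-259.

\item[{[IU]}] N. Ismailov and U. Umirbaev, On a variety of right-symmetric algebras, {\it J. Algebra} {\bf 658} (2024), 759-778.

\item[{[K]}] A. R. Kemer, Finite basability of identities of associative algebras, {\it Algebra and Logic} {\bf 26} (1987), 362-397.

\item[{[L]}] I. V. L'vov, Finite-dimensional algebras with infinite bases of identities, {\it Sibirsk. Mat. Zh.} {\bf 19} (1978), 91-99.

\item[{[M]}] F. Mashurov, Distributive subvariety lattices and Lie-solvability of transposed Poisson algebras, arXiv:2612.02315.

\item[{[Ra]}] Yu. P. Razmyslov, Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero, {\it Algebra and Logic} {\bf 12} (1973), 47-63.

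\item[{[Ri]}] J. F. Ritt, {\it Differential Algebra}, Amer. Math. Soc. Colloq. Publ. {\bf 33}, 1950.

\item[{[Sa]}] B. K. Sartayev, Some generalizations of the variety of transposed Poisson algebras, arXiv:2305.12869.

\item[{[Sn]}] A. Snowden, Syzygies of Segre embeddings and $\Delta$-modules, {\it Duke Math. J.} {\bf 162} (2013), 225-277.

\item[{[V]}] M. R. Vaughan-Lee, Varieties of Lie algebras, {\it Quart. J. Math. Oxford} (2) {\bf 21} (1970), 297-308.

\item[{[X1]}] X. Xu, On simple Novikov algebras and their irreducible modules, {\it J. Algebra} {\bf 185} (1996), 905-934.

\item[{[X2]}] X. Xu, Novikov-Poisson algebras, {\it J. Algebra} {\bf 190} (1997), 253-279.

\end{description}
\end{document}
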